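\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,anchorcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\mS{\mathcal{S}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bs{{\bf s}}
\DeclareMathOperator{\Tr}{Tr}

\title{A Short Proof for the Niu--Xing Optimal Frequency Hopping
Sequence Sets via Linear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niu and Xing combined a multiplicative subgroup and a subspace of a finite
field to obtain frequency hopping sequence (FHS) sets with parameters
$(q^m-1,e,rq^t;e+1)$, where $e=(q^{m-t}-1)/r$. Their proof goes through an
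auxiliary polynomial of degree $rq^t$ and three lemmas. We give a proof that
needs neither: every hit between two sequences solves one of $r$ linear
equations, and each equation has at most $q^t$ solutions. Optimality with
respect to the Peng--Fan bound follows from a single identity, under a slightly
weaker hypothesis than before. As a supplement, we determine when the maximum
Hamming correlation can be made exactly $rq^t$.
\end{abstract}

\section{Introduction}

A frequency-hopping multiple access system assigns to each user a periodic
sequence of frequency slots. Two users interfere when they occupy the same slot
at the same time, and the Hamming correlation counts these hits. One therefore
looks for large sets of frequency hopping sequences (FHS sets) whose Hamming
correlations are small at every delay. The usual benchmark is the lower bound
of Peng and Fan~\cite{PF}, and a set that attains it is called optimal.

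\subsection{Known results}

Three families concern us. The notation is recalled in Section~\ref{sec:pre}.
\begin{itemize}
\item[(1)] The additive structure of $\F_{q^m}$ gives optimal
$(q^m-1,q^{m-t},q^t;q^{m-t})$ FHS sets for $1\le t\le m-1$. This goes back to
Lempel and Greenberger~\cite{LG}; see also~\cite{US,ZTPP}.
\item[(2)] Using cosets of a multiplicative subgroup, Ding and Yin~\cite{DY}
obtained optimal $(q-1,e,r;e+1)$ FHS sets for $q-1=er$ and $2\le r\le e-1$.
\item[(3)] Niu and Xing~\cite[Theorem 1]{NX} found a common generalization of
(1) and (2). They select a system of cosets inductively, build a polynomial
$\phi$ of degree $rq^t$, and determine its level sets. They then show,
separately for autocorrelation and crosscorrelation, that certain differences
$\phi(\theta^\tau x+\alpha_i)-\phi(x+\alpha_j)$ are nonzero polynomials, and
count roots. We know of no other proof of the general case.
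\end{itemize}

\subsection{Our result}

We give a short proof of the theorem of Niu and Xing, in the following form.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $r$ a divisor of $q-1$, and $0\le t\le m-1$. Put
\[
e=\frac{q^{m-t}-1}{r},\qquad
M=\begin{cases} e&\text{if } r\ge2,\\ e+1=q^{m-t}&\text{if } r=1.\end{cases}
\]
There is a $(q^m-1,M,rq^t;e+1)$ FHS set $\mS$. If $e\ge(r-1)q^t+2$, and in
particular if $q^m-1<e^2+(e+1)q^t-3e$, then $\mS$ is optimal and its maximum
Hamming correlation equals $rq^t$.
\end{theorem}

The second inequality is the hypothesis of \cite{NX}. It is equivalent to
$e\ge(r-1)q^t+3$, so Theorem~\ref{thm:main} covers one more boundary case.

The third parameter of an FHS set is understood here as an upper bound on the
maximum Hamming correlation. This is what the argument of \cite{NX} proves,
although the notation there is defined with equality. Outside the optimal
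range the two readings differ. The next result settles the stricter one; it is
not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:exact}
With the parameters of Theorem~\ref{thm:main}, there is a
$(q^m-1,M,rq^t;e+1)$ FHS set of maximum Hamming correlation exactly $rq^t$,
except in the following cases, where there is none:
\begin{itemize}
\item[\rm(i)] $q^m=2$;
\item[\rm(ii)] $q\ge4$ is even, $r=q-1$ and $t=m-1\ge1$.
\end{itemize}
\end{theorem}

\subsection{Our techniques}

The sequences are those of Niu and Xing up to a renaming of the slots
(Remark~\ref{rem:same}). What changes is the argument:
\begin{itemize}
\item[(i)] we take as frequency slots the orbits of a group of $r$ scalars on
$\F_q^{m-t}$, instead of the values of a polynomial;
\item[(ii)] two vectors lie in the same orbit when one is a multiple of the
other by one of these scalars, so a hit solves one of $r$ linear equations.
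\end{itemize}
One count then handles autocorrelation and crosscorrelation for every $r$.

The ingredients are familiar. For $r=1$ the count is the classical one behind
\cite{LG}; Bao and Ji~\cite[Theorem 3.1]{BJ} write it with a linear map, as we
do. Splitting ``same orbit'' into one equation for each group element is
standard for difference families and zero-difference balanced functions; see
\cite[Section III]{DWX}, and \cite{Bur} for background. Orbits of a group of
scalars on vectors of traces occur in a different FHS construction of
Bao~\cite{Bao}. Evaluating a Peng--Fan bound by dividing the length by the
alphabet size is the idea of \cite[Corollary 2.4]{BJ}. None of these results
is assumed below. The only result on FHS sets that we quote is the Peng--Fan
bound itself.

\subsection{Organization}

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:con} contains the
construction and the whole proof of Theorem~\ref{thm:main}.
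Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}, and
Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

Let $\mS$ be a set of $M$ sequences of length $N$, indexed modulo $N$, over a
set of $\ell$ frequency slots. The Hamming correlation of $\bx,\by\in\mS$ at
delay $\tau$ is
\[
H_{\bx\by}(\tau)=\#\{i\in\Z_N:\ \bx(i)=\by(i+\tau)\},\qquad 0\le\tau\le N-1.
\]
The maximum Hamming correlation $H_m(\mS)$ is the largest of these numbers with
$\bx\ne\by$ or $\tau\ne0$. We call $\mS$ an $(N,M,\lambda;\ell)$ FHS set if
$H_m(\mS)\le\lambda$. The Peng--Fan bound~\cite{PF} states that
\begin{equation}\label{eq:PF}
H_m(\mS)\ge\left\lceil\frac{(NM-\ell)N}{(NM-1)\ell}\right\rceil ,
\end{equation}
and $\mS$ is \emph{optimal} if equality holds.

From now on $q,r,m,t,e,M$ are as in Theorem~\ref{thm:main}, and
\begin{itemize}
\item $N=q^m-1=(er+1)q^t-1$;
\item $\theta$ is a primitive element of $\F_{q^m}$;
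\item $G$ is the subgroup of $\F_q^*$ of order $r$.
\end{itemize}

\section{Construction of the FHS Sets}\label{sec:con}

\noindent\textbf{Construction.}
\begin{enumerate}
\itemindent12pt
\item[Step 1:] The frequency slots are the orbits $Gw=\{gw:g\in G\}$ of the
vectors $w\in\F_q^{m-t}$. Every nonzero vector has $r$ distinct multiples $gw$,
so there are $e+1$ slots: $\{0\}$ and $e$ others.
\item[Step 2:] Let $A$ contain one vector from each orbit of size $r$. The
orbit $\{0\}$ qualifies only when $r=1$, so $|A|=M$.
\item[Step 3:] Take any surjective $\F_q$-linear map
$L:\F_{q^m}\to\F_q^{m-t}$, and let $\mS=\{\bs_a:a\in A\}$, where
\[
\bs_a(i)=G\bigl(L(\theta^i)+a\bigr),\qquad i\in\Z_N.
\]
\end{enumerate}

\begin{theorem}\label{thm:hits}
The set $\mS$ is a $(q^m-1,M,rq^t;e+1)$ FHS set.
\end{theorem}

\begin{proof}
Let $a,b\in A$ and $0\le\tau\le N-1$, with $a\ne b$ or $\tau\ne0$. We have
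$\bs_a(i)=\bs_b(i+\tau)$ if and only if $x=\theta^i$ satisfies
$L(\theta^\tau x)+b=g(L(x)+a)$ for some $g\in G$, that is,
\begin{equation}\label{eq:hit}
L\bigl((\theta^\tau-g)x\bigr)=ga-b .
\end{equation}
If $g\ne\theta^\tau$, the left side is a surjective linear function of $x$, so
\eqref{eq:hit} has $q^t$ solutions in $\F_{q^m}$. If $g=\theta^\tau$, it has
none: a solution would give $b=ga$, hence $a=b$ and $g=1$ by the choice of $A$,
and so $\tau=0$. Summing over $g\in G$ gives $H_{\bs_a\bs_b}(\tau)\le rq^t$.

For $a\ne b$ and $\tau=0$ the element $g=1$ contributes nothing, so there are
fewer than $rq^t\le N$ hits. Thus the $M$ sequences are distinct.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Only optimality remains. Put $d=e-(r-1)q^t$, so that $N=(e+1)(rq^t-1)+d$, and
assume $d\ge2$. With $\ell=e+1$, the fraction in \eqref{eq:PF} is
\begin{equation}\label{eq:id}
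\frac{1}{e+1}\left(N-\frac{Ne}{NM-1}\right)
=rq^t-1+\frac{1}{e+1}\left(d-\frac{Ne}{NM-1}\right).
\end{equation}
Since $N,M\ge e\ge2$, we have $Ne\le NM<2(NM-1)$, so \eqref{eq:id} exceeds
$rq^t-1$. The Peng--Fan bound is therefore at least $rq^t$, while
$H_m(\mS)\le rq^t$ by Theorem~\ref{thm:hits}. Hence both equal $rq^t$.

Finally, $e^2+(e+1)q^t-3e-N=e(d-3)+1$, which is positive exactly when $d\ge3$.
\end{proof}

\begin{remark}
For $r\ge2$ the condition $d\ge2$ is sharp. Here $M=e$ and $Ne/(NM-1)>1$, so if
$d\le1$ then \eqref{eq:id} shows that the Peng--Fan bound is at most $rq^t-1$.
\end{remark}

\begin{remark}\label{rem:same}
Put $V=\ker L$. The preimages of our slots under $L$ are the sets
$\bigcup_{g\in G}(\gamma g+V)$, which are the level sets of the polynomial
$\phi$ in \cite{NX}. So $\mS$ is the set of Niu and Xing with its slots
renamed, and the recursive constructions of \cite[Section 4]{NX} apply to it
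unchanged.
\end{remark}

\begin{ex}
Let $q=7$, $r=3$, $m=3$ and $t=1$. Then $e=16$ and $d=2$, so
Theorem~\ref{thm:main} gives an optimal $(342,16,21;17)$ FHS set. This set is
Example~3 of \cite{NX}. It lies outside the optimality hypothesis stated
there, which would require $342<327$.
\end{ex}

\section{The Exact Maximum Hamming Correlation}\label{sec:exact}

Let $\Tr$ be the trace from $\F_{q^m}$ to $\F_q$. In this section we choose
\[
L(x)=\bigl(\Tr(x),\Tr(\theta x),\dots,\Tr(\theta^{m-t-1}x)\bigr).
\]
This map is surjective because $1,\theta,\dots,\theta^{m-t-1}$ are linearly
independent over $\F_q$ and the trace form is nondegenerate.

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
If $q^m=2$, then $N=1$ and $M=2$. Two distinct sequences of length one have no
hit, which gives exception (i). Assume $q^m>2$.

\emph{Suppose $M\ge2$.} Take $a\ne b$ in $A$ and $\omega=\theta^\tau\notin G$.
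Each of the $r$ equations \eqref{eq:hit} has $q^t$ solutions, and all are
nonzero because $ga\ne b$. A common solution of two of the equations satisfies
\begin{equation}\label{eq:common}
L(x)=-a,\qquad L(\omega x)=-b .
\end{equation}
So $H_{\bs_a\bs_b}(\tau)=rq^t$ if $r=1$, or if \eqref{eq:common} has no
solution. For $r=1$ any $\omega\ne1$ will do. For $r\ge2$, the assumption
$M\ge2$ means that $r<q-1$ or $t\le m-2$.
\begin{itemize}
\item If $r<q-1$, then $\F_q^*\setminus G$ has at least two elements. As
$a\ne0$, one of them satisfies $\omega a\ne b$. For this $\omega$ we have
$L(\omega x)=\omega L(x)$, so \eqref{eq:common} has no solution.
\item If $t\le m-2$, take $\omega=\theta\notin\F_q$, and let $a$ and $b$
represent the orbits of $(1,0,\dots,0)$ and $(1,1,0,\dots,0)$. The second
coordinate of $L(x)$ equals the first coordinate of $L(\theta x)$. Under
\eqref{eq:common} the former would be zero and the latter nonzero.
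\end{itemize}

\emph{Suppose $M=1$.} Then $r=q-1\ge2$ and $t=m-1$, and there are two slots.
Describe a sequence by the set $D\subseteq\Z_N$ of positions of the first slot.
It differs from its shift by $\tau$ in $2|D\setminus(D+\tau)|$ positions, so
its maximum Hamming correlation is $N-2\mu(D)$, where
\[
\mu(D)=\min_{\tau\ne0}|D\setminus(D+\tau)| .
\]
We need $2\mu(D)=N-rq^t=q^{m-1}-1$. This is impossible when $q^{m-1}$ is even,
which is exception (ii). When $q^{m-1}$ is odd, start from the set $D$ of
Theorem~\ref{thm:hits}, for which $2\mu(D)\ge q^{m-1}-1$, and delete its
elements one at a time. Deleting $y$ can only remove $y$ from
$D\setminus(D+\tau)$ and add $y+\tau$ to it, so $\mu$ changes by at most one.
Since $\mu(\emptyset)=0$, the value $(q^{m-1}-1)/2$ is reached on the way.
\end{proof}

\begin{ex}
For $q=4$, $r=3$, $m=2$ and $t=1$ the parameters are $(15,1,12;2)$. All
Hamming autocorrelations of a binary sequence of length $15$ are odd, so here
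$12$ can only be an upper bound.
\end{ex}

\section{Conclusion}\label{sec:end}

When the frequency slots of the Niu--Xing sets are viewed as orbits, the
correlation bound $rq^t$ is the number of equations \eqref{eq:hit} times the
size of the kernel of $L$. Together with the identity \eqref{eq:id}, this
proves their theorem in full and extends its optimality statement to
$e\ge(r-1)q^t+2$.

\end{document}
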